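\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Assmp}{Assumptions}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\BL{\mathrm{BL}}
\def\KL{\mathrm{KL}}
\def\Was{\mathcal{W}}
\def\N{\mathrm{Normal}}
\def\bX{\mathbf{X}}
\def\fin{\Theta_L^{\rm fin}}

\begin{document}

\begin{center}
{\LARGE\bf Heteroscedastic Density Deconvolution from Two Recalls: Identifiability and Optimal Posterior Contraction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\large\bf Abstract}\end{center}
The distribution of long-term dietary intakes has to be recovered from a few 24-hour recalls per person. The errors in the recalls have an unknown law and an intake-dependent variance, and some recalls are exact zeros. Existing identifiability arguments use three recalls and a completeness property, whereas national surveys collect two. We prove that two recalls suffice. For bounded intakes and normal mixture errors with a single widest component, they determine the error law and the joint law of the intakes and error scales of all regularly consumed components, with no restriction on how scale depends on intake. For finite mixtures, the minimax Wasserstein rate is $\log\log n/\log n$, exactly as if the errors were known, normal and homoscedastic, and Bayesian posteriors contract at this rate. Episodic components are recovered at the same rate from three recalls when consumption frequency is a function of the consumption day amount. Two recalls then still give identifiability and posterior consistency if the variance function is monotone, and we show that they can fail otherwise. Under a Gaussian copula, one correlated regular component also permits arbitrary person-specific consumption probabilities, including never-consumers.

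\medskip\noindent
\underline{\bf Some Key Words}: Conditional heteroscedasticity, Density deconvolution, Identifiability, Minimax rate, Posterior contraction, Zero-inflated data.

\section{Introduction}

{\bf Problem Statement:} Nutritional epidemiologists want the population distribution of the vector $\bX$ of long-term average intakes, but observe only single-day recalls. The recalls are more variable for people who eat more, their errors are skewed, and episodically consumed foods produce exact zeros. Sarkar et al.\ (2021), building on Staudenmayer et al.\ (2008) and Sarkar et al.\ (2014, 2018), developed a Bayesian model with all three features. For a regularly consumed component it reads
\[
W_j=X+s(X)\epsilon_j,\qquad j=1,\dots,m,
\]
where the law of $X$, the function $s$ and the law of $\epsilon_j$ are all unknown.

Two basic questions about this model have remained open. The first is whether it is identified when $m=2$, the largest number of recalls per person in the US National Health and Nutrition Examination Survey (see Zhang et al., 2011). The second is whether, and how fast, the posterior recovers the law of $\bX$ for any fixed $m$. Sarkar et al.\ (2021) list posterior convergence and never-consumers as open problems, and question whether random effects in the consumption probabilities can be identified.

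{\bf Existing Results and Their Limitations:} When the errors are independent of $X$, two replicates suffice (Kotlarski, 1967), and rates are well studied (Li and Vuong, 1998; Delaigle et al., 2008; Gassiat et al., 2022; Capitao-Miniconi et al., 2024). These results rest on a factorization of the characteristic function, which is lost when $s$ varies. Bruni and Koch (1985) allow varying scales, but with a kernel of known form.

For errors of unknown law that depend on $X$, the standard tool is the theorem of Hu and Schennach (2008). It needs three measurements and completeness, that is, injectivity of the map from the law of $X$ to the law of one measurement. Sarkar et al.\ (2021) take this route and deduce injectivity from Wiener's theorem. That theorem concerns translates of a fixed function, and Proposition \ref{prop:counter} below shows that injectivity can fail even for normal errors.

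With known normal errors and bounded $X$, the minimax Wasserstein rate is $\log\log n/\log n$ (Wu and Yang, 2020). Posterior rates for latent distributions are available for known errors (Nguyen, 2013; Rousseau and Scricciolo, 2024) and for a known kernel with an unknown common scale (Bariletto et al., 2026). In a related heteroscedastic model, Roy and Sarkar (2023) prove consistency for the density of the observations and leave that of $\bX$ open. We know of no earlier rate for the law of $\bX$ in the present model.

{\bf Outline of Our Approach:} High powers of $W_1-W_2$ are dominated by the widest component of the error mixture. They therefore reveal the part of the latent law with the largest scales, without knowledge of the other components. Reweighting by $e^{TW_1}$ selects the same part of the latent law, but leaves the error in $W_2$ untouched. Comparing the two recovers the error law, and taking $T^2\asymp\log n$ does so with polynomial accuracy for finite mixtures. The joint moments of $W_1+W_2$ and $|W_1-W_2|$ then form a triangular system for the latent moments.

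The reweighting is a quantitative form of identification at infinity; see Jochmans et al.\ (2017) for its use in two-component mixtures. The passage from moments to Wasserstein distance, and the lower bound, follow Wu and Yang (2020).

{\bf Outline of the Article:} Section \ref{sec:model} describes the model and its identifiability. Section \ref{sec:rates} gives the rates. Section \ref{sec:disc} discusses what remains open. Proofs are in the Appendix.

\section{Deconvolution Models}\label{sec:model}

\subsection{Latent Variable Framework}

We observe $n$ independent subjects, each with $m\ge2$ recalls of $d$ dietary components, and suppress the subject index. For component $\ell$, a subject has a consumption probability $P_\ell$, a consumption day mean $A_\ell$ and an error scale $S_\ell$. The data are the pairs $(B_{\ell j},Y_{\ell j})$, where
\begin{equation}\label{eq:model}
Y_{\ell j}=B_{\ell j}W_{\ell j},\qquad W_{\ell j}=A_\ell+S_\ell\epsilon_{\ell j},\qquad j=1,\dots,m .
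\end{equation}
The vectors $(\epsilon_{1j},\dots,\epsilon_{dj})$ are i.i.d.\ with mean zero and law $f_\epsilon$, independently of the latent variables. Given the latent variables and the errors, the $B_{\ell j}$ are independent $\mathrm{Bernoulli}(P_\ell)$ variables. Regular components have $P_\ell=1$, and the others are called episodic. The long-term intake is $X_\ell=P_\ell A_\ell$.

The parameter $\theta$ consists of $f_\epsilon$ and the joint law of $(P_\ell,A_\ell,S_\ell)_{\ell\le d}$. We write $\P_\theta$ for the law of one subject's data and $F_\theta$ for the law of $\bX$.

The model of Sarkar et al.\ (2021) is the special case in which $S_\ell=s_\ell(A_\ell)$, episodic components have $P_\ell=\Phi\{h_\ell(X_\ell)\}$, and $\bX$ has a Gaussian copula. The last condition means that $X_\ell=G_\ell(Z_\ell)$, with $G_\ell$ nondecreasing and $\mathbf Z\sim\N(0,\Sigma)$ for a correlation matrix $\Sigma$. We impose none of these restrictions unless stated.

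\subsection{Modeling the Latent Variables and the Errors}

Fix a constant $L\ge2$.

\begin{Assmp}
{\bf (A1)} For all $\ell$, $0\le A_\ell\le L$, $0<S_\ell\le L$ and $\E S_\ell^{-1/L}\le L$. Also $\E\prod_\ell P_\ell\ge1/L$.

{\bf (A2)} Each $\epsilon_{\ell j}$ has law $w_\ell\,\N(\gamma_\ell,1)+\int\N(a,b^2)\,Q_\ell(da,db)$, where $w_\ell\ge1/L$, $|\gamma_\ell|\le L$, and $Q_\ell$ is a nonnegative measure on $[-L,L]\times[1/L,1-1/L]$. The errors have a Gaussian copula whose correlation matrix $R$ has eigenvalues at least $1/L$.

{\bf (A3)} Each $Q_\ell$ has at most $L$ support points.
\end{Assmp}

Let $\Theta_L$ be the class defined by (A1)--(A2), and $\fin$ the subclass satisfying (A3). The unit variance in (A2) only fixes the scale of $S_\ell$. Every centered finite normal mixture with a single widest component is covered for large $L$. The priors of Sarkar et al.\ (2021) generate such mixtures with probability one.

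For individual components we will use two further conditions.

\begin{Assmp}
{\bf (E1)} $P_\ell=p_\ell(A_\ell)$ for an $L$-Lipschitz function $p_\ell:[0,L]\to[1/L,1]$.

{\bf (E2)} $S_\ell=s_\ell(A_\ell)$ for a continuous, weakly monotone function $s_\ell\ge0$ on $[0,L]$.
\end{Assmp}

In the spline model of Sarkar et al.\ (2021), (E1) holds for large $L$ when $x/\Phi\{h_\ell(x)\}$ has a positive derivative. Condition (E2) is the pattern they report for recall data.

\subsection{Model Identifiability}

\begin{Thm}\label{thm:id}
Let $m=2$, and let $\theta,\theta'\in\Theta_L$ satisfy $\P_{\theta'}=\P_\theta$.
\begin{itemize}
\item[(a)] The error laws coincide, and so do the joint laws of the pairs $(X_\ell,S_\ell)$ of the regular components.
\item[(b)] If under $\theta$ every episodic component satisfies (E1) and (E2), then $F_{\theta'}=F_\theta$.
\item[(c)] Suppose $\bX$ has a Gaussian copula under $\theta$ and $\theta'$. Suppose that under $\theta$ every episodic component $\ell$ either satisfies (E1) and (E2), or has $\Sigma_{\ell o}\neq0$ for some regular component $o$ that satisfies (E2) and has a continuous intake distribution. Then $F_{\theta'}=F_\theta$.
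\end{itemize}
Each conclusion is stable: if $\theta'$ runs through a sequence in the stated class with $\P_{\theta'}\to\P_\theta$ weakly, the laws in question converge weakly.
\end{Thm}

Only $\theta$ is required to satisfy (E1) and (E2). In the second alternative of (c), energy is the natural choice for $o$. There $P_\ell$ may contain arbitrary random effects and may vanish with positive probability, so the fraction $\Pr(X_\ell=0)$ of never-consumers is identified.

One recall is not enough. Normal errors with $(A,S)$ equally likely to be $(0,1/2)$ or $(1,1)$ give the same $W_1$ as $(A,S)=(1/2,1)$ with errors $\frac12\N(-\frac12,\frac14)+\frac12\N(\frac12,1)$.

When the variance increases with intake, normal mixtures are not needed for identifiability. The next result covers gamma, lognormal, Laplace and bounded errors.

\begin{Thm}\label{thm:tails}
Consider all models $W_j=X+s(X)\epsilon_j$ in which $X$ is bounded, $s$ is continuous, positive and strictly increasing on the support of $X$, and the i.i.d.\ errors are independent of $X$ with mean zero, variance one and finite moments of all orders. Within this class, the law of $(W_1,W_2)$ determines the laws of $\epsilon_1$ and of $(X,s(X))$.
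\end{Thm}

Conditions of this kind cannot simply be dropped.

\begin{Prop}\label{prop:counter}
(a) There are two models $W_j=X+s(X)\epsilon_j$ with bounded $X$, bounded errors and affine $s$ that have the same law of $(W_1,W_2)$ and different laws of $X$.

(b) There are a smooth $s>0$ and a smooth $u\not\equiv0$ on $[0,7]$ with $\int\N\{y\mid a,s^2(a)\}u(a)\,da=0$ for all $y$. With this $s$ and normal errors, two recalls do not identify the intake distribution of a single episodic component, even under (E1).
\end{Prop}

\section{Convergence Rates}\label{sec:rates}

\subsection{Minimax Rates}

Let $\Was$ be the Wasserstein distance of order one. For finite measures, let $\BL(\mu,\mu')$ be the supremum of $|\int\psi\,d(\mu-\mu')|$ over $1$-Lipschitz functions with $|\psi|\le1$. Constants $c,C>0$ depend only on $(L,d,m)$ unless stated otherwise, and may change between occurrences. We consider three settings for the true parameter $\theta$.
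\begin{itemize}
\item[(i)] $m\ge2$, and all components are regular.
\item[(ii)] $m\ge3$, and every episodic component satisfies (E1).
\item[(iii)] $m\ge2$, and every episodic component satisfies (E1) and has $S_\ell$ affine in $A_\ell$.
\end{itemize}
Setting (iii) includes additive and multiplicative errors. In it, the constants may also depend on the affine functions.

\begin{Thm}\label{thm:inv}
Let $\theta,\theta'\in\fin$, with $\theta$ in setting (i), (ii) or (iii). If $\BL(\P_\theta,\P_{\theta'})\le\delta\le c$, then
\[
\BL(f_\epsilon,f'_\epsilon)\le\delta^{c},\qquad
\Was(F_\theta,F_{\theta'})\le C\,\frac{\log\log(1/\delta)}{\log(1/\delta)} .
\]
For $\theta,\theta'\in\Theta_L$, the second bound holds with one more factor $\log\log(1/\delta)$.
\end{Thm}

Write $r_n=\log\log n/\log n$.

\begin{Thm}\label{thm:minimax}
Let $\Theta^*$ consist of the members of $\fin$ in setting (i), or of those in setting (ii). For all large $n$,
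\[
c\,r_n\le\inf_{\widehat F}\sup_{\theta\in\Theta^*}\E_\theta\Was(\widehat F,F_\theta)\le C\,r_n .
\]
The lower bound holds even when $P_\ell=S_\ell=1$ and the errors are known to be standard normal.
\end{Thm}

Thus the unknown scales, the unknown error law and the zeros cost only a constant factor. No fixed number of additional recalls improves the order.

\subsection{Posterior Contraction}

Let $\KL(\theta,\theta')$ be the Kullback--Leibler divergence of $\P_{\theta'}$ from $\P_\theta$.

\begin{Thm}\label{thm:post}
Let $\theta\in\fin$ be the true parameter. Let $\Pi$ be a prior on $\fin$ such that, for some $\alpha\in(0,1)$ and all large $n$,
\begin{equation}\label{eq:mass}
\Pi\{\theta':\KL(\theta,\theta')\le n^{-\alpha}\}\ge\exp(-n^{1-\alpha}).
\end{equation}
In settings (i)--(iii) there is a constant $C$, depending also on $\alpha$, such that
\[
\Pi\{\theta':\Was(F_{\theta'},F_\theta)>Cr_n\mid\text{\rm data}\}\to0\quad\text{in probability}.
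\]
With $\Theta_L$ in place of $\fin$, this holds with the rate $r_n\log\log n$. For $m=2$, the posterior is $\Was$-consistent under the conditions on $\theta$ in Theorem \ref{thm:id}(b). It is also consistent under those in Theorem \ref{thm:id}(c), if $\Pi$ is carried by Gaussian copula models.
\end{Thm}

Condition (\ref{eq:mass}) is mild. We verify it for a version of the prior of Sarkar et al.\ (2021) in which the number of knots is random.

Model the density of each $X_\ell$ on $[0,x_{\max}]$ as a normalized mixture of quadratic B-splines with equally spaced knots. Model $h_\ell$ on $[0,x_{\max}]$ and $s_\ell^2$ on $[0,L]$ as such splines too. Give the numbers of basis functions geometric priors. Give the coefficients of $h_\ell$, and the logarithms of the other coefficients, independent $\N(0,1)$ priors. Let $\vartheta$ collect $\Sigma$, $R$ and the parameters of the finite error mixtures, normalized as in (A2), and give it an independent prior. Finally, condition on $\fin$.

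\begin{Prop}\label{prop:prior}
Let the truth have the form assumed by Sarkar et al.\ (2021), with arbitrary marginals on $[0,x_{\max}]$, Lipschitz $h_\ell$ and $\log s_\ell$, nonsingular $\Sigma$ and $R$, and positive error mixture weights. Suppose that, for small $\eta$, the prior gives mass at least $\eta^{C}$ to the $\eta$-ball around the true $\vartheta$. Suppose also that $L$ is large enough for $\fin$ to contain all models whose $\vartheta$, $h_\ell$ and $s_\ell$ are uniformly close to the true ones. Then (\ref{eq:mass}) holds with $\alpha=1/4$.
\end{Prop}

\section{Discussion}\label{sec:disc}

{\bf Summary:} Conditional heteroscedasticity of unknown form does not force a third recall. For regular components, two recalls give the known-error rate without completeness and without a copula model for the intakes. For episodic components the answer depends on the variance function, because a subject with one zero contributes only one amount.

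{\bf Limitations and extensions:} The rates use bounded intakes and an error mixture whose widest component is separated from the others. Accordingly, the prior is truncated to $\fin$. For infinite mixtures, our upper and lower bounds differ by a factor $\log\log n$. For episodic components with two recalls, we prove the optimal rate only in setting (iii), and consistency in the other cases of Theorem \ref{thm:id}. Theorem \ref{thm:post} concerns the exact posterior, not the two-stage approximation used for computation by Sarkar et al.\ (2021).

\section*{Appendix}
\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\section{Supplementary Results}

In Appendices A and B, $\theta,\theta'\in\Theta_L$ satisfy $\BL(\P_\theta,\P_{\theta'})\le\delta$ with $\delta$ small, and $N=\log(1/\delta)$. Primes refer to $\theta'$ and never denote derivatives. Put $\bar Y_\ell=(Y_{\ell1}+Y_{\ell2})/2$ and $\Delta_\ell=(Y_{\ell1}-Y_{\ell2})/\sqrt2$. Define $\bar\epsilon_\ell$ and $D_\ell$ from the errors in the same way.

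For some $\varsigma=\varsigma(L,d,m)>0$, the vector $\mathbf Y$ of a subject's recalls satisfies $\E\exp(2\varsigma\|\mathbf Y\|^2)\le C$. Let $\mathcal B$ be a product of indicators $B_{\ell j}$. Let $\psi$ be locally Lipschitz with $|\psi|+\|\nabla\psi\|\le C_\psi\exp(\varsigma\|y\|^2)$. Then
\begin{equation}\label{eq:trunc}
|\E\mathcal B\psi(\mathbf Y)-\E'\mathcal B\psi(\mathbf Y)|\le CC_\psi\delta^{1/4}.
\end{equation}
Indeed, cutting $\psi$ off between radii $r$ and $r+1$ bounds the left side by $CC_\psi\{e^{\varsigma(r+1)^2}\delta+e^{-\varsigma r^2}\}$, and we take $e^{\varsigma r^2}=\delta^{-1/4}$. The same argument applies to any pair of uniformly sub-Gaussian laws.

\begin{Lem}\label{lem:error}
We have $\BL(f_\epsilon,f_\epsilon')\le\varepsilon$, where $\varepsilon=\delta^c$ if $\theta,\theta'\in\fin$ and $\varepsilon=\exp(-cN/\log N)$ in general. We may assume $\varepsilon\ge\delta$.
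\end{Lem}

\begin{proof}
Until the last step, fix $\ell$ and drop it. Let $\zeta=\epsilon-\gamma$ have density $g$ and moment generating function $\Psi$. Let $\mu(\cdot)=\E[P^2\,1\{(A+\gamma S,S)\in\cdot\}]$, with coordinates $(x,s)$. It has bounded support and mass at least $L^{-2}$. By (A1), $\mu(s\ge s_0)\ge c$ for some $s_0=s_0(L)>0$. Define
\[
\nu=w^2\mu-w'^2\mu',\qquad I_z=\int s^z\,d(\mu+\mu'),\qquad \Lambda(t)=\int e^{ts^2/2}\,d(\mu+\mu').
\]
Then $I_z\ge c^{z+1}$ for integers $z\ge0$, and $\Lambda(t)\ge ce^{ct}$ for $t\ge0$. H\"older's inequality gives, for each fixed $\kappa\in(0,1)$,
\begin{equation}\label{eq:gain}
\Lambda(\kappa t)\le2\Lambda(t)^\kappa\le Ce^{-ct}\Lambda(t),
\end{equation}
with constants depending on $\kappa$.

{\it Step 1: high powers of the difference.} Let $b_z$ be the $z$th absolute moment of a standard normal variable, so $b_z\asymp(z/e)^{z/2}$. The law of $(\zeta_1,\zeta_2)$ is $w^2\N(0,I_2)$ plus a remainder $\mathcal R$. Under $\N(0,I_2)$, the variables $\bar\zeta$ and $D$ are independent with variances $1/2$ and $1$.

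The remainder is a mixture of normal laws with bounded means, under each of which $D$ has variance at most $\{1+(1-1/L)^2\}/2$. Choose $\lambda<1$ with $\lambda^2$ above this bound. Then $\int\exp\{D^2/(2\lambda^2)+L|\bar\zeta|\}\,d\mathcal R\le C$. Since $|D|^z\le\lambda^z(z/e)^{z/2}e^{D^2/(2\lambda^2)}$, we get, for complex $|u|\le1$,
\[
\E\big(B_1B_2e^{u\bar Y}|\Delta|^z\big)=b_z\Big\{w^2\int e^{ux+u^2s^2/4}s^z\,d\mu+O(\lambda^zI_z)\Big\}.
\]
Apply (\ref{eq:trunc}) with $C_\psi\le C^{z+1}b_z$. This gives
\[
\Big|\int e^{ux+u^2s^2/4}s^z\,d\nu\Big|\le CI_z(\lambda^z+C^z\delta^{1/4}).
\]
Replace $z$ by $z+2i$, multiply by $(-u^2/4)^i/i!$ inside the modulus, and sum over $i$, using $I_{z+2i}\le L^{2i}I_z$. The same bound follows for the entire function $V_z(u)=\int e^{ux}s^z\,d\nu$ on $|u|\le1$.

We also have $|V_z(u)|\le I_ze^{C|u|}$ everywhere. For $T\ge1$, Hadamard's three circles theorem with radii $1$, $T+1$ and $(T+1)^{3/2}$ yields
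\[
|V_z(u)|\le e^{CT^{3/2}}I_z(\lambda^{z/3}+C^z\delta^{1/12}),\qquad|u|\le T+1 .
\]
Put $z=2i+j$ and sum over $i$ with weights $(T^2/2)^i/i!$ to obtain
\[
\Big|\int e^{ux+T^2s^2/2}s^j\,d\nu\Big|\le C^je^{CT^{3/2}}\big\{\Lambda(\lambda^{2/3}T^2)+e^{CT^2}\delta^{1/12}\big\}.
\]
Take $T^2=c_0N$, with $c_0$ so small that $e^{CT^2}\delta^{1/12}\le1$ here and in Step 2. Write $\Lambda=\Lambda(T^2)$. By (\ref{eq:gain}),
\begin{equation}\label{eq:top}
\Big|\int e^{ux+T^2s^2/2}s^j\,d\nu\Big|\le C^{j+1}e^{-cT^2}\Lambda,\qquad|u|\le T+1,\quad j\ge0 .
\end{equation}

{\it Step 2: reweighting the first recall.} By (A2), $\Psi(t)=we^{t^2/2}+O(e^{\kappa t^2/2})$ on the real line, for some $\kappa<1$. For complex $|\tau|\le1$, put $J=\exp\{(T+\tau)x+T^2s^2/2\}$. Using (\ref{eq:gain}),
\begin{align*}
\E\big(B_1B_2e^{TY_1+\tau Y_2}\big)&=\int e^{(T+\tau)x}\Psi(Ts)\Psi(\tau s)\,d\mu\\
&=w\int J\,\Psi(\tau s)\,d\mu+O(e^{-cT^2}\Lambda).
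\end{align*}
By (\ref{eq:trunc}), the left side differs from its primed version by at most $e^{CT^2}\delta^{1/4}\le1\le Ce^{-cT^2}\Lambda$. Expanding $\Psi'$ in its power series and using (\ref{eq:top}) with $\E'e^{C|\zeta|}\le C$ gives
\[
w'^2\int J\,\Psi'(\tau s)\,d\mu'=w^2\int J\,\Psi'(\tau s)\,d\mu+O(e^{-cT^2}\Lambda).
\]
Hence $H=\Psi/w-\Psi'/w'$ satisfies $\int J\,H(\tau s)\,d\mu=O(e^{-cT^2}\Lambda)$.

By symmetry, we may assume that $\mu$ contributes at least half of $\Lambda$. Let $\omega$ be the probability measure proportional to $e^{Tx+T^2s^2/2}\mu$. Its normalizing constant is at least $e^{-CT}\Lambda/2$, so
\begin{equation}\label{eq:tilt}
\Big|\int e^{\tau x}H(\tau s)\,d\omega\Big|\le\eta:=Ce^{-cT^2},\qquad|\tau|\le1 .
\end{equation}
Moreover $\omega(s<s_0/2)\le C\exp(CT-3s_0^2T^2/8)\le1/2$. Therefore $\int s^i\,d\omega\ge c^{i+1}$.

{\it Step 3: the error law near the origin.} Write $H(\tau)=\sum_iH_i\tau^i$ and $y_i=|H_i|\int s^i\,d\omega$. Cauchy's estimate for the coefficient of $\tau^i$ in (\ref{eq:tilt}) gives
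\[
y_i\le\eta+\sum_{j<i}y_j\frac{C^{i-j}}{(i-j)!}.
\]
Choose $C_1\ge1$ with $e^{C/C_1}\le3/2$. Induction gives $y_i\le2\eta C_1^i$, so $|H_i|\le C^{i+1}\eta$. Since $\Psi-\Psi'=w(H-H_0\Psi')$, there is $r_0=r_0(L,d,m)>0$ with
\begin{equation}\label{eq:mgf}
|\Psi(\tau)-\Psi'(\tau)|\le C\delta^c,\qquad|\tau|\le r_0 .
\end{equation}
As $\gamma=-\E\zeta$, also $|\gamma-\gamma'|\le C\delta^c$.

{\it Step 4: the marginal error laws.} Under (A3) we use \L ojasiewicz's inequality (Bierstone and Milman, 1988, Theorem 6.4). It states that if $\phi_1,\phi_2$ are real analytic near a compact semialgebraic set, and $\phi_2$ vanishes at the zeros of $\phi_1$ in that set, then $|\phi_2|\le C|\phi_1|^c$ on the set. Apply it to $\phi_1=\int_0^{r_0}(\Psi-\Psi')^2$ and $\phi_2=\|g-g'\|_2^2$, as functions of the parameters of the two mixtures. We obtain $\|g-g'\|_2\le C\delta^c$.

Without (A3), use $|\Psi(\tau)|\le Ce^{C|\tau|^2}$ and three circles with radii $r_0,\varrho,2\varrho$. By (\ref{eq:mgf}), $|\Psi-\Psi'|\le C\exp(-cN/\log\varrho+C\varrho^2)$ on $|\tau|\le\varrho$. Take $\varrho^2$ to be a small multiple of $N/\log N$. Both characteristic functions are bounded by $e^{-t^2/(2L^2)}$, so Plancherel's identity gives $\|g-g'\|_2\le C\exp(-cN/\log N)$.

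In either case, $\Was(g,g')\le\int|e|\,|g-g'|\,de\le Cr^{3/2}\|g-g'\|_2+C/r$ for all $r\ge1$. Optimizing in $r$ gives a bound of the stated form for each marginal error law.

{\it Step 5: the error copula.} On consumption days, $\Delta_\ell$ has the sign of $D_\ell$. The formula for Kendall's tau of a Gaussian copula gives, for $\ell\ne k$,
\[
\E\{B_{\ell1}B_{\ell2}B_{k1}B_{k2}\,\mathrm{sign}(\Delta_\ell\Delta_k)\}=\E(P_\ell^2P_k^2)\,\frac2\pi\arcsin R_{\ell k}.
\]
The error densities are bounded, so $\Pr(|S_\ell D_\ell|\le t)\le Ct^{1/L}$ by (A1). Replacing each sign by a linear ramp of width $t$ shows that the left side changes by at most $C(t^{1/L}+\delta/t)$ between the two models. The factor $\E(P_\ell^2P_k^2)$ is at least $L^{-2}$ and changes by at most $C\delta$. Hence $\|R-R'\|\le C\delta^c$.

The total variation distance between $\N(0,R)$ and $\N(0,R')$ is at most $C\|R-R'\|$. Coupling the marginals by their quantile functions completes the proof.
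\end{proof}

\begin{Lem}\label{lem:mom}
Let $\mathcal J\subset\{1,\dots,d\}$ and $2\le r\le m$. Put $\mu(\cdot)=\E[\prod_{\ell\in\mathcal J}P_\ell^r\,1\{(A_{\mathcal J},S_{\mathcal J})\in\cdot\}]$. For $k\ge1$ and multi-indices with $|i|+|z|\le k$,
\[
\Big|\int a^is^z\,d(\mu-\mu')\Big|\le(Ck)^{Ck}\varepsilon^{1/4}.
\]
\end{Lem}

\begin{proof}
Let $\mathcal B$ be the product of the $B_{\ell j}$ with $\ell\in\mathcal J$ and $j\le r$. In multi-index notation, put $\beta_{j,z}=\E(\bar\epsilon^{\,j}|D|^z)$. The binomial theorem gives
\begin{equation}\label{eq:tri}
\E\big(\mathcal B\,\bar Y^i|\Delta|^z\big)=\sum_{j\le i}\binom ij\beta_{j,z}\int a^{i-j}s^{z+j}\,d\mu .
\end{equation}
By (\ref{eq:trunc}) and Lemma \ref{lem:error}, the left side and the $\beta_{j,z}$ differ from their primed versions by at most $(Ck)^{Ck}\varepsilon^{1/4}$.

The $D_\ell$ have bounded densities, so $\Pr(\min_\ell|D_\ell|\ge c)\ge1/2$ and $\beta_{0,z}\ge c^k$. H\"older's inequality under the probability weighted by $|D|^z$ gives
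\[
\frac{|\beta_{j,z}|}{\beta_{0,z}}\le\Big\{\frac{\E(\|\bar\epsilon\|^k|D|^z)}{\beta_{0,z}}\Big\}^{|j|/k}\le(Ck)^{|j|}.
\]
Let $y_t$ be the largest of the moment differences in the statement with $|i|=t$. Subtract the two versions of (\ref{eq:tri}) and divide by $\beta_{0,z}$. Since $\sum_{|j|=h}\binom ij=\binom th\le k^h$,
\[
y_t\le(Ck)^{Ck}\varepsilon^{1/4}+\sum_{h=1}^t(Ck^2)^hy_{t-h}.
\]
By induction, $y_t\le2(3Ck^2)^t(Ck)^{Ck}\varepsilon^{1/4}$.
\end{proof}

For a polynomial $h$ and a fixed component, write $Kh(a,s)=\E h(a+s\epsilon)$.

\begin{Lem}\label{lem:complete}
If a component satisfies (E2), then the functions $Kh\{a,s(a)\}$, with $h$ a polynomial, are dense in $L^2$ of the law of $A$.
\end{Lem}

\begin{proof}
Otherwise there is a finite signed measure $\nu\ne0$, absolutely continuous with respect to the law of $A$, that annihilates all of them. Put $x(a)=a+\gamma s(a)$ and $v(a)=s^2(a)$. Let $v^*>0$ be the maximum of $v$ on the support of $\nu$.

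Summing power series gives $\int e^{tx}\Psi(ts)\,d\nu=0$ for all $t$. Isolating the widest error component, we find for real $t$ and some $\kappa<1$ that
\[
\Big|\int e^{tx+t^2v/2}\,d\nu\Big|\le C\exp(C|t|+\kappa v^*t^2/2).
\]
For $\tau\in(\kappa v^*,v^*)$, consider the entire function
\[
M_\tau(t)=\int_{\{v>\tau\}}e^{tx+t^2(v-\tau)/2}\,d\nu .
\]
Subtracting the integral over $\{v\le\tau\}$ from the preceding one shows that $|M_\tau(t)|\le Ce^{C|t|}$ on the real axis. The same bound is immediate where $\mathrm{Re}\,t^2\le0$. The remaining four sectors have opening $\pi/4$, and $M_\tau$ has order at most two. By the Phragm\'en--Lindel\"of principle, $M_\tau$ is of exponential type. It is bounded on the imaginary axis, and it is the moment generating function of the integrable function
\[
u_\tau(y)=\int_{\{v>\tau\}}\N(y\mid x,v-\tau)\,d\nu .
\]
By the Paley--Wiener theorem, $u_\tau$ has compact support.

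By monotonicity, the set $\{v=\tau\}$ contains at most one point $a_0$ for all but countably many $\tau$. For such $\tau$, $u_\tau$ is real analytic at every $y_0\ne x(a_0)$. Indeed, for complex $y$ near $y_0$ the integrand is uniformly bounded: $\mathrm{Re}(y-x)^2$ is bounded below by a positive number for $a$ near $a_0$, and so is $v-\tau$ for the other $a$. Thus $u_\tau$ vanishes on both half-lines, and $M_\tau\equiv0$.

It follows that $\int_{\{v\in E\}}e^{tx}\,d\nu=0$ for all $t$ and all Borel sets $E\subset(\kappa v^*,v^*]$. The map $a\mapsto(x,v)$ is injective, so $\nu$ vanishes on $\{v>\kappa v^*\}$. This contradicts the definition of $v^*$.
\end{proof}

The use of analyticity in this proof is related to the failure of null controllability for the heat equation on a half-line (Micu and Zuazua, 2001).

\section{Proofs of Theorems \ref{thm:id} and \ref{thm:inv}}

Take $k=\lfloor c_1\log(1/\varepsilon)/\log\log(1/\varepsilon)\rfloor$. For small $c_1$, each of the finitely many bounds of the form $(Ck)^{Ck}\varepsilon^{1/4}$ used below is at most $k^{-2}$. Note that $1/k\asymp\log N/N$ under (A3), and $1/k\asymp(\log N)^2/N$ in general.

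By Jackson's theorem, a bounded Lipschitz function on a cube is within $C/k$ of a polynomial of degree $k$ whose absolute coefficients sum to at most $C^k$. So the measures in Lemma \ref{lem:mom} satisfy
\begin{equation}\label{eq:bl}
\BL(\mu,\mu')\le C/k .
\end{equation}
With Lemma \ref{lem:error}, this proves Theorem \ref{thm:id}(a) and setting (i) of Theorem \ref{thm:inv}.

{\it Reduction for episodic components.} Assume (E1) under $\theta$, and put $p_\ell=1$ for regular components. For a $1$-Lipschitz $\psi$ with $\psi(0)=0$, the function
\[
\widetilde\psi(a)=\psi\{a_1p_1(a_1),\dots,a_dp_d(a_d)\}\Big/\prod_\ell p_\ell^2(a_\ell)
\]
is bounded and Lipschitz. Take $r=2$ and $\mathcal J=\{1,\dots,d\}$. Then $\E\psi(\bX)=\int\widetilde\psi\,d\mu$, while $\E'\psi(\bX)$ is within $C\sum_\ell\E'|P_\ell-p_\ell(A_\ell)|$ of $\int\widetilde\psi\,d\mu'$.

Let $q_\ell\ge0$ be a polynomial of degree $k$ within $C/k$ of $1/p_\ell$ on $[0,L]$, and put $U_\ell=P_\ell q_\ell(A_\ell)$. By (\ref{eq:bl}),
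\begin{equation}\label{eq:red}
\Was(F_\theta,F_{\theta'})\le C/k+C\sum_\ell\{\E'(U_\ell-1)^2\}^{1/2}.
\end{equation}
The same argument applies to any subset of the components. Under $\theta$ we have $|U_\ell-1|\le C/k$. We now drop $\ell$.

{\it Three recalls.} Since $U\ge0$,
\[
(U-1)^2\le(U-1)^2(2U+1)=2U^3-3U^2+1 .
\]
The right side has no linear term. Its mean therefore involves only moments of order at most $3k$ of the measures in Lemma \ref{lem:mom} with $r=2$ and $r=3$. This mean is at most $C/k^2$ under $\theta$, and hence also under $\theta'$. Setting (ii) follows from (\ref{eq:red}).

{\it Two recalls.} Let $h$ be a polynomial of degree at most $k$ with coefficients bounded by $(Ck)^{Ck}$. Define
\[
\mathcal E(h)=\E\{P\,Kh(A,S)-1\}^2=\E[\{B_1h(Y_1)-1\}\{B_2h(Y_2)-1\}].
\]
By (\ref{eq:trunc}), $\mathcal E'(h)\le\mathcal E(h)+k^{-2}$. Lemma \ref{lem:error} controls the coefficients of $Kh-K'h$, and then Lemma \ref{lem:mom} gives
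\[
\E'P^2(q-K'h)^2\le\E P^2(q-Kh)^2+k^{-2}\le2\mathcal E(h)+Ck^{-2}.
\]
As $U-1=(PK'h-1)+P(q-K'h)$, we conclude that
\begin{equation}\label{eq:two}
\E'(U-1)^2\le C\{\mathcal E(h)+k^{-2}\}.
\end{equation}
Under (E2), Lemma \ref{lem:complete} applied to $1/p$ gives $\inf_h\mathcal E(h)=0$. Fix $h$, let $\delta\to0$, and then take the infimum over $h$. This proves Theorem \ref{thm:id}(b), including stability.

For setting (iii), let $S=\sigma_0+\sigma_1A$. If $\sigma_1=0$, expand $1/\E e^{t\sigma_0\epsilon}=\sum_je_jt^j$, where $|e_j|\le C^j$. Then $h=\sum_je_j\,d^jq/da^j$ satisfies $Kh=q$.

If $\sigma_1\neq0$, then $K$ maps $(\sigma_0+\sigma_1y)^{2j}$ to $S^{2j}\E(1+\sigma_1\epsilon)^{2j}$, and the last factor is at least one. Also, $1/p(A)$ is a Lipschitz function of $S>0$. Its even extension is within $C/k$ of an even polynomial of degree at most $k$.

In both cases an admissible $h$ has $\mathcal E(h)\le C/k^2$. Now (\ref{eq:red}) and (\ref{eq:two}) complete the proof of Theorem \ref{thm:inv}.

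{\it Proof of Theorem \ref{thm:id}(c).} Consider a sequence with $\delta\to0$. By Helly's theorem, along a subsequence the functions $G_\ell$ converge almost everywhere and the matrices $\Sigma$ converge. Denote the limits by $G'_\ell$ and $\Sigma'$, and the corresponding intake vector by $\bX'$. We must show that $\bX'$ has the law of $\bX$.

Because $\E(Y_{\ell1}Y_{k2})=\E(X_\ell X_k)$, the first and second moments of $\bX$ and $\bX'$ agree. The marginals of the regular components, and of those satisfying (E1) and (E2), agree by the preceding arguments.

Let $\ell$ be another component, with its regular partner $o$. In every model,
\[
\E\{Y_{\ell1}h(Y_{o2})\}=\E\{X_\ell\,Kh(X_o,S_o)\}.
\]
By part (a), along the sequence $S_o-s_o(X_o)\to0$ in probability, and the coefficients of $Kh$ converge. Passing to the limit and using Lemma \ref{lem:complete}, we get $\E(X'_\ell\mid X_o'=x)=\E(X_\ell\mid X_o=x)$ for almost every $x$. Since $X_o$ has a continuous law, conditioning on it is the same as conditioning on $Z_o$.

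Let $g_i$ and $g_i'$ be the coefficients of $G_\ell$ and $G_\ell'$ in the orthonormal Hermite basis. Put $\rho=\Sigma_{\ell o}\ne0$ and $\rho'=\Sigma'_{\ell o}$. Mehler's formula and the equality of second moments give
\[
\rho^ig_i=\rho'^{\,i}g_i'\quad(i\ge0),\qquad\sum_ig_i^2=\sum_ig_i'^{\,2}.
\]
If $G_\ell$ is constant, $G'_\ell$ is the same constant. Otherwise monotonicity gives $g_1>0$ and $g_1'\ge0$, so $t=\rho/\rho'$ is finite and positive. Then $\sum_ig_i^2(t^{2i}-1)=0$ forces $t=1$, and $G'_\ell=G_\ell$.

All marginals therefore agree. For nonconstant monotone functions, $\E\{G_\ell(Z_\ell)G_k(Z_k)\}$ is strictly increasing in $\Sigma_{\ell k}$. Its derivative is the integral of the bivariate normal density against $dG_\ell\,dG_k$. Hence $\Sigma'$ and $\Sigma$ agree on the nondegenerate components. \qed

\section{Proofs of Theorem \ref{thm:tails} and Proposition \ref{prop:counter}}

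\begin{proof}[Proof of Theorem \ref{thm:tails}]
Let $x^*$ be the largest point in the support of $X$. The errors are bounded exactly when $W_1$ is bounded, so the data tell us which case holds.

In the bounded case, reweight by $e^{kW_1}$. The value $x$ receives weight $e^{kx}\E e^{ks(x)\epsilon}$, and the second factor is nondecreasing in $x$ because $\E\epsilon=0$. In the unbounded case, reweight by $W_1^{2k}$. The $2k$th root of the weight of $x$ is $s(x)\|\epsilon\|_{2k}+O(1)$, and $\|\epsilon\|_{2k}\to\infty$.

In both cases the reweighted law of $X$ tends to the point mass at $x^*$. The reweighted law of $W_2$ thus tends to that of $x^*+s(x^*)\epsilon$, and standardizing this limit gives the error law. Identity (\ref{eq:tri}) is triangular with $\beta_{0,z}>0$. It determines all moments of the bounded vector $(X,s(X))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
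(a) Let $V,U_1,U_2$ be independent on $(0,1)$, with densities $3v^2$, $2u$ and $2u$. Put $W_j=VU_j$. The pair $(W_1,W_2)$ has density $12\min(w_1,w_2)\{1-\max(w_1,w_2)\}$, which is invariant under $(w_1,w_2)\mapsto(1-w_1,1-w_2)$. So the model with $X=2V/3$ and $s(x)\propto x$ is equivalent to its reflection, with $X=1-2V/3$ and $s(x)\propto1-x$.

(b) We adapt the heat equation example of Tychonoff (1935). Take $s^2(3j+y)=1+y$ for $y\in[0,1]$ and $j=0,1,2$, and interpolate smoothly and positively. Let $\chi\not\equiv0$ be smooth and compactly supported in $(0,1)$, with $\|\partial^k\chi\|_\infty\le C^{k+1}(k!)^{3/2}$. Such Gevrey functions are classical. For $y\in[0,1]$, put
\[
u(y)=e^{-3}\chi(y),\quad u(3+y)=-2\sum_{k\ge0}\frac{9^k(1-2\partial)^k\chi(y)}{(2k)!},\quad u(6+y)=e^3\chi(y),
\]
and set $u=0$ elsewhere. The series converges with all its derivatives. Let $\xi=t+t^2/2$, so that $1+2\xi=(t+1)^2$. Integration by parts gives
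\begin{align*}
\int e^{ta+t^2s^2(a)/2}u(a)\,da
={}&e^{3t+t^2/2}\big\{e^{-3t-3}-2\cosh(3t+3)+e^{3t+3}\big\}\\
&\times\int_0^1e^{\xi y}\chi(y)\,dy=0 .
\end{align*}
This proves the first claim, and $t=0$ gives $\int u=0$.

For small $\eta$, let $p_\pm=1/\{2(1\pm\eta u)\}$, and let $A$ have density $f_\pm\propto(1\pm\eta u)^2$ on $[0,7]$. The two normalizing constants are equal. Thus $p_+^2f_+=p_-^2f_-$, while $p_+f_+-p_-f_-$ is a multiple of $u$. The two models therefore agree on the events of two, one and no consumption days.

However, $\E_\pm X^k$ is a common constant times $\int a^k(1\pm\eta u)^{2-k}\,da$. Since $u\not\equiv0$, some $k\ge3$ has $\int a^ku\,da\ne0$. For this $k$ and small $\eta$, the two moments differ.
\end{proof}

\section{Proofs of Theorems \ref{thm:minimax} and \ref{thm:post} and Proposition \ref{prop:prior}}

Let $\widehat\P_n$ be the empirical law of the subjects' data. The data lie in a fixed dimension and have uniformly bounded moments. Hence $\E_\theta\BL(\widehat\P_n,\P_\theta)\le Cn^{-c_2}$ uniformly on $\Theta_L$, for some $c_2>0$ (Fournier and Guillin, 2015, Theorem 1). By the bounded differences inequality, for $t\ge C n^{-c_2}$,
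\begin{equation}\label{eq:conc}
\Pr\nolimits_\theta\{\BL(\widehat\P_n,\P_\theta)>t\}\le\exp(-cnt^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Let $\widehat\theta$ minimize $\BL(\widehat\P_n,\P_{\theta'})$ to within $1/n$ over a countable $\BL$-dense subset of the model $\fin$. By (\ref{eq:conc}), $\BL(\P_{\widehat\theta},\P_\theta)\le n^{-c}$ with probability at least $1-C/n$. The loss is bounded, so Theorem \ref{thm:inv} gives the upper bound.

For the lower bound, keep all components but one fixed and independent of it. Let that component have $X=(1+\cos V)/2$, where $V$ has density $(1\pm\cos kv)/\pi$ on $[0,\pi]$. The two laws of $X$ share their moments of order below $k$. Their Wasserstein distance is $(\pi k)^{-1}\int_0^\pi|\sin kv|\sin v\,dv\ge c/k$.

With standard normal errors, the mean of the $m$ recalls is sufficient. The Hermite expansion of the normal density bounds the total variation distance for one subject by $\sum_{j\ge k}m^{j/2}/\sqrt{j!}$. This is at most $1/(2n)$ for $k=\lceil C/r_n\rceil$. Le Cam's two-point bound finishes the proof.
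\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:post}]
We use the testing argument of Ghosal et al.\ (2000). Put $\delta_n=n^{-\alpha_1}$ with $0<\alpha_1<\min(c_2,\alpha/6)$. Reject $\theta$ when $\BL(\widehat\P_n,\P_\theta)>\delta_n/2$. By (\ref{eq:conc}), both error probabilities are at most $\exp(-cn\delta_n^2)$, uniformly over alternatives with $\BL(\P_{\theta'},\P_\theta)>\delta_n$.

On the set in (\ref{eq:mass}), the log likelihood ratio of one subject has absolute mean at most $\KL+\sqrt{2\KL}\le3n^{-\alpha/2}$. By Jensen's and Markov's inequalities, the integrated likelihood ratio is therefore at least $\exp(-2n^{1-\alpha/3})$ with probability tending to one.

Since $n\delta_n^2/n^{1-\alpha/3}\to\infty$, the posterior mass of $\{\BL(\P_{\theta'},\P_\theta)>\delta_n\}$ tends to zero in probability. Theorem \ref{thm:inv} and the stability statement in Theorem \ref{thm:id} give the conclusions.
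\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prior}]
Suppose that $\theta'$ is within $\eta$ of $\theta$, in $\Was$ for the marginals and uniformly for $h_\ell$, $s_\ell$ and $\vartheta$. We first show that $\KL(\theta,\theta')\le C\eta$. Constants in this proof may depend on $\theta$.

Augment the data by $\mathbf Z$ and all the $W_{\ell j}$, which can only increase the divergence. The laws of $\mathbf Z$ contribute at most $C\eta$. Given $\mathbf Z$, the two values of $(P_\ell,A_\ell,S_\ell)$ differ by at most $C\{\eta+|G_\ell(Z_\ell)-G_\ell'(Z_\ell)|\}$, which has mean at most $C\eta$. Episodic consumption probabilities are bounded away from $0$ and $1$. So it suffices to bound the gradient in $(a,s,\vartheta)$ of the conditional log density of one recall vector by a polynomial in that vector.

This is clear for the marginal normal mixture densities, since the weights and scales are bounded below. For the copula term, let $F$ be a marginal error distribution function and $y=\Phi^{-1}\{F(e)\}$. Then $|y|\le C(1+|e|)$. By Mills' ratio, each first derivative of $F$ in $e$ or $\vartheta$ is bounded by
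\[
C(1+e^2)\min(F,1-F)\le C(1+e^2)\,\N(y\mid0,1).
\]
The derivatives of $y$ are thus bounded by $C(1+e^2)$, which proves the claim.

Now take $J\asymp1/\eta$ basis functions. Using the values of $h_\ell$ and $s_\ell^2$ at nearby knots as coefficients approximates these functions within $C\eta$. Using the true cell probabilities, raised to at least $\eta^2$, as mixture weights approximates each marginal within $C\eta$ in $\Was$. The normally distributed parameters involved are $O(\log J)$, and changing each by at most $\eta$ preserves the approximations.

The prior mass of $\{\KL\le C\eta\}$ is therefore at least $\exp(-CJ\log^2J)$, and conditioning on $\fin$ only increases it. Taking $\eta=n^{-1/4}/C$ gives (\ref{eq:mass}).
\end{proof}

\section*{References}
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Bariletto, N., Le, D., Rinaldo, A. and Ho, N. (2026). Convergence rates for latent mixing measures in infinite homoscedastic location-scale mixture models. arXiv:2605.06845.

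Bierstone, E. and Milman, P. D. (1988). Semianalytic and subanalytic sets. {\it Publ. Math. IH\'ES}, 67, 5--42.

Bruni, C. and Koch, G. (1985). Identifiability of continuous mixtures of unknown Gaussian distributions. {\it Ann. Probab.}, 13, 1341--1357.

Capitao-Miniconi, J., Gassiat, \'E. and Leh\'ericy, L. (2024). Deconvolution of repeated measurements corrupted by unknown noise. arXiv:2409.02014.

Delaigle, A., Hall, P. and Meister, A. (2008). On deconvolution with repeated measurements. {\it Ann. Statist.}, 36, 665--685.

Fournier, N. and Guillin, A. (2015). On the rate of convergence in Wasserstein distance of the empirical measure. {\it Probab. Theory Related Fields}, 162, 707--738.

Gassiat, \'E., Le Corff, S. and Leh\'ericy, L. (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. {\it Ann. Statist.}, 50, 303--323.

Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. {\it Ann. Statist.}, 28, 500--531.

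Hu, Y. and Schennach, S. M. (2008). Instrumental variable treatment of nonclassical measurement error models. {\it Econometrica}, 76, 195--216.

Jochmans, K., Henry, M. and Salani\'e, B. (2017). Inference on two-component mixtures under tail restrictions. {\it Econometric Theory}, 33, 610--635.

Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. {\it Pacific J. Math.}, 20, 69--76.

Li, T. and Vuong, Q. (1998). Nonparametric estimation of the measurement error model using multiple indicators. {\it J. Multivariate Anal.}, 65, 139--165.

Micu, S. and Zuazua, E. (2001). On the lack of null-controllability of the heat equation on the half-line. {\it Trans. Amer. Math. Soc.}, 353, 1635--1659.

Nguyen, X. (2013). Convergence of latent mixing measures in finite and infinite mixture models. {\it Ann. Statist.}, 41, 370--400.

Rousseau, J. and Scricciolo, C. (2024). Wasserstein convergence in Bayesian and frequentist deconvolution models. {\it Ann. Statist.}, 52, 1691--1715.

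Roy, A. and Sarkar, A. (2023). Bayesian semiparametric multivariate density deconvolution via stochastic rotation of replicates. {\it Comput. Statist. Data Anal.}; arXiv:2107.06436.

Sarkar, A., Mallick, B. K., Staudenmayer, J., Pati, D. and Carroll, R. J. (2014). Bayesian semiparametric density deconvolution in the presence of conditionally heteroscedastic measurement errors. {\it J. Comput. Graph. Statist.}, 23, 1101--1125.

Sarkar, A., Pati, D., Chakraborty, A., Mallick, B. K. and Carroll, R. J. (2018). Bayesian semiparametric multivariate density deconvolution. {\it J. Amer. Statist. Assoc.}, 113, 401--416.

Sarkar, A., Pati, D., Mallick, B. K. and Carroll, R. J. (2021). Bayesian copula density deconvolution for zero-inflated data in nutritional epidemiology. {\it J. Amer. Statist. Assoc.}, 116, 1075--1087; arXiv:1912.05084.

Staudenmayer, J., Ruppert, D. and Buonaccorsi, J. P. (2008). Density estimation in the presence of heteroscedastic measurement error. {\it J. Amer. Statist. Assoc.}, 103, 726--736.

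Tychonoff, A. (1935). Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur. {\it Mat. Sb.}, 42, 199--216.

Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. {\it Ann. Statist.}, 48, 1981--2007.

Zhang, S., Midthune, D., Guenther, P. M., et al. (2011). A new multivariate measurement error model with zero-inflated dietary data, and its application to dietary assessment. {\it Ann. Appl. Stat.}, 5, 1456--1487.

\end{document}
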